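# Dynamic set cover in deterministic O(f) update time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukov, Solomon and Zhang showed that a $(1+\epsilon)f$-approximate minimum-cost set cover can be maintained in amortized update time $O_{\epsilon,C}(f\log^* f)$ with randomization, and $O_{\epsilon,C}(f\log f)$ deterministically. We prove both bounds with one short, self-contained argument. It gives a stronger result: deterministic amortized update time $O(f/\epsilon^2+(f/\epsilon)\log C)$. The idea is to let an inserted element overload its sets, and to leave it out of the dual solution until it is first rebuilt.

## 1. Introduction

We are given a fixed family of $m$ sets, where set $s$ has cost $c_s\in[1/C,1]$. The universe is initially empty and changes by insertions and deletions of elements. It never has more than $n$ elements. An inserted element comes with the list of sets containing it, of which there are at least one and at most $f$. We must maintain a cover $T$ whose cost $c(T)$ is close to the current optimum $\mathrm{OPT}$. As in earlier work, arithmetic operations and comparisons on costs and weights take unit time.

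### Previous results

Abboud, Addanki, Grandoni, Panigrahi and Saha [1] first achieved approximation ratio $(1+\epsilon)f$, with a randomized algorithm for unit costs. For general costs, the following update times are known for this ratio.

| Source | Update time | Type |
|---|---|---|
| Bhattacharya, Henzinger, Nanongkai [7] | $O(\frac f{\epsilon^2}\log(Cn))$ | deterministic, amortized |
| Bhattacharya, Henzinger, Nanongkai, Wu [8] | $O(\frac{f^2}{\epsilon^3}+\frac f{\epsilon^2}\log C)$ | deterministic, amortized |
| Solomon, Uzrad, Zhang [13] | $O(\frac f{\epsilon^2}\log n)$ | deterministic, worst case |
| Bukov, Solomon, Zhang [10] | $O(\frac f\epsilon\log f+\frac f{\epsilon^3}+\frac f{\epsilon^2}\log C)$ | deterministic, amortized |
| Bukov, Solomon, Zhang [10] | $O(\frac f{\epsilon^2}\log^* f+\frac f{\epsilon^3}+\frac f{\epsilon^2}\log C)$ | expected amortized, adaptive adversary |

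The last two rows are the main theorem of [10]. To my knowledge, that theorem has not been improved or given a simpler proof. Recent work [4, 5, 11, 12] concerns worst-case recourse. For unit costs, Bhattacharya and Kulkarni [9] obtained amortized time $O(1/\epsilon^2)$ when $f=2$. Also for unit costs, Assadi and Solomon [3] obtained ratio $f$ in expected amortized time $O(f^2)$ against an oblivious adversary.

### What is new

**Theorem.** *For every $\epsilon\in(0,1]$ there is a deterministic algorithm that explicitly maintains a set cover of cost at most $(1+\epsilon)f\cdot\mathrm{OPT}$. After $O(m)$ initialization time, it processes any $t$ updates in total time*

$$O\left(t\cdot\left(\frac f{\epsilon^2}+\frac f\epsilon\log C\right)\right),$$

*and makes $O(t/\epsilon)$ changes to the cover.*

This time bound is at most each of the two bounds of [10], and a deterministic algorithm works against an adaptive adversary. So the theorem implies both parts of [10, Theorem 1.1]. For fixed $\epsilon$ and $C$ the update time is $O(f)$, the time needed to read an insertion.

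The proof in [10] combines global rebuilding with a local procedure that repairs overloaded sets. It uses three kinds of level per element, five potential functions, and random sampling at $\log^* f$ scales. It also calls on the algorithm of [8]. Our proof uses one greedy subroutine, three invariants and a count of tokens. It relies on no earlier result about set cover.

### The idea

A primal-dual algorithm gives weights to the elements so that no set carries much more than its cost. The total weight is then, up to a small factor, a lower bound on $\mathrm{OPT}$.

The difficult case is an insertion into a set that is already full. One can give the element a tiny weight, but then it may take part in many rebuilds that deletions do not pay for. This causes the factor $\log(Cn)$ in [7]. One can instead make room in each of its sets, which causes the factor $f^2$ in [8]. The algorithm of [10] balances these two options.

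We give the element the weight it would get if room were made, but we do not make room. The element is marked *new* and is left out of the lower bound. Its weight is treated as an error, just like weight lost through a deletion. When the error is large, we rebuild all elements above some weight threshold. The main point, invariant (I3) below, is that *the first rebuild that touches a new element can admit it to the lower bound permanently*. So each update is charged only once.

For example, take a single set of cost 1 and perform no rebuilds. Successive elements receive weights of about $1,\frac12,\frac13,\dots$, whose sum is unbounded. Yet for every $r$, the first $r$ elements fit in the set once their weights are capped at $1/r$.

Several ingredients come from earlier work. Geometric levels and water-filling are used in [6, 7], and rebuilding a prefix of the levels in [1, 7]. Charging deleted weight to the levels of the sets is the "dead weight" of [8]. Our capped load is essentially the weight that a set would have if it were raised to a given level, as in [8, 9, 10]. Treating insertions as a global error has a precedent in the dynamic greedy algorithm of [13].

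## 2. The algorithm

Write $x^+=\max(x,0)$, and put

$$\delta=\epsilon/4,\qquad \beta=1+\delta,\qquad w_i=\beta^{-i}\quad(i=0,1,2,\dots),\qquad K=\lceil\log_\beta C\rceil .$$

Thus $w_K\le 1/C$. The algorithm stores the following.

- Each element $e$ has an integer *level* $\ell(e)\ge0$ and *weight* $y_e=w_{\ell(e)}$. It is marked *new* or *old*.
- Each set $s$ in the cover $T$ has an integer level $\ell(s)\ge0$.
- Each level $i$ holds some number $b_i$ of *tokens*.

Initially $T$ is empty and there are no tokens.

Define the *capped load* of a set $s$ at level $i$ by

$$L_i(s)=\sum_{e\in s}\min(y_e,w_i),$$

and call $s$ *$i$-tight* if $L_i(s)\ge c_s$. Comparing term by term gives

$$L_{i+1}(s)\le L_i(s)\le\beta L_{i+1}(s).\tag{1}$$

Every element of $s$ of level at most $i$ contributes exactly $w_i$ to $L_i(s)$. Hence:

$$\text{moving an element between levels}\le i\text{ does not change }L_i(s).\tag{2}$$

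### The subroutine

The following form of water-filling assigns levels of at most $k$ to a collection $R$ of elements. We allow $k=\infty$.

> **Settle$(R,k)$.** Put all elements of $R$ on level 0 and call them *loose*. While there is a loose element:
>
> 1. Find the largest $i\le k$ for which some $i$-tight set $s$ contains a loose element.
> 2. *Buy* $s$ at level $i$, as follows. Move the loose elements of $s$ to level $i$, where they stop being loose. Put $s$ in $T$ with $\ell(s)=i$, unless it is already in $T$ with a higher level.

Step 1 is well defined. A loose element has weight 1, so each of its sets is $0$-tight, while $L_i(s)\to0$ as $i\to\infty$.

**Lemma 1.** *When Settle$(R,k)$ ends:*

*(a) every set that it bought at level $i$ is $i$-tight;*

*(b) if $e\in R$ has level $i<k$, then $L_i(s)<\beta c_s$ for every set $s\ni e$.*

*Proof.* (a) By (2), buying $s$ does not change $L_i(s)$. Afterwards $s$ has no loose elements, so its loads stay fixed.

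(b) Just before $e$ stopped being loose, the maximality of $i$ gave $L_{i+1}(s)<c_s$. So $L_i(s)<\beta c_s$ by (1). Loads only decrease during the loop. ∎

### The operations

> **Insert$(e)$.** Mark $e$ new and call Settle$(\{e\},\infty)$. Add $f$ tokens to level $\ell(e)$.
>
> **Delete$(e)$.** For each $s\in T$ containing $e$, add one token to level $\ell(s)$. Remove $e$.
>
> **Rebuild$(k)$.** Discard all tokens on levels $\le k$, and remove from $T$ all sets of level $\le k$. Let $R$ consist of all elements of level $\le k$. Mark them old and call Settle$(R,k)$.

Let $a_i$ be the number of old elements on level $i$. Write $a_{\le k}$ and $b_{\le k}$ for prefix sums, and put

$$Y=\sum_i a_iw_i,\qquad X=\sum_i b_iw_i .$$

So $Y$ is the total weight of the old elements, and $X$ will bound the error. After each Insert or Delete, the algorithm runs the following loop.

> **While** $X>\delta(fY+1/C)$, call Rebuild$(k)$ for the smallest $k\ge0$ such that
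> $$b_{\le k}>\delta f\,a_{\le k}+\delta^2(k-K)^+.\tag{3}$$

This completes the algorithm. The last term of (3) serves only to pay for scanning the levels $0,\dots,k$.

**Lemma 2.** *If $X>\delta(fY+1/C)$, then some $k$ satisfies (3). The loop terminates.*

*Proof.* Suppose that $b_{\le k}\le\delta f a_{\le k}+\delta^2(k-K)^+$ for all $k$. Multiply by $w_k-w_{k+1}$ and sum over $k\ge 0$. We have $\sum_{k\ge i}(w_k-w_{k+1})=w_i$, and $(k-K)^+$ counts the integers $i$ with $K<i\le k$. Therefore

$$X\le\delta fY+\delta^2\sum_{i>K}w_i=\delta fY+\delta w_K\le\delta(fY+1/C),$$

a contradiction. By (3), each rebuild discards at least one token. It creates none, so the loop terminates. ∎

## 3. Correctness

Define the *deficit* of a set $s\in T$ to be $d(s)=\big(c_s-L_{\ell(s)}(s)\big)^+$.

**Lemma 3.** *The following hold after every Insert, Delete and Rebuild.*

**(I1)** *Every element $e$ lies in some $s\in T$ with $\ell(s)\ge\ell(e)$.*

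**(I2)** *For every level $i$,*

$$f\sum_{e\text{ new},\ \ell(e)=i}y_e\ +\sum_{s\in T,\ \ell(s)=i}d(s)\ \le\ b_iw_i .$$

**(I3)** *For every set $s$ and every level $j$,*

$$M_j(s):=\sum_{\substack{e\in s\\ e\text{ old or }\ell(e)\le j}}\min(y_e,w_j)\ \le\ \beta c_s .$$

Invariant (I3) says that if weights are capped at $w_j$, then all new elements of level at most $j$ fit alongside the old elements.

*Proof.* All three statements hold initially. We check each operation.

**Delete.** (I1) is unaffected, and no $M_j(s)$ increases. If $s\in T$ contained the deleted element, then $d(s)$ grows by at most $w_{\ell(s)}$. The token added for $s$ pays for this, so (I2) is preserved.

**Insert.** Suppose that $e$ receives level $i$. The set that is bought gives (I1) for $e$. No other element moves, no set leaves $T$, and no set has its level lowered. So (I1) holds.

For (I2), the $f$ added tokens pay for the term $fy_e$. If the bought set enters $T$ or changes level, then its deficit is now zero by Lemma 1(a). No other deficit grows, because adding $e$ only increases loads.

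For (I3), only sets $s\ni e$ are affected. If $j<i$, then $e$ is not counted in $M_j(s)$. If $j\ge i$, then (1) and Lemma 1(b) give

$$M_j(s)\le L_j(s)\le L_i(s)<\beta c_s .$$

**Rebuild$(k)$.** An element outside $R$ has level greater than $k$. So the set that gave (I1) for it stays in $T$ at the same level. Settle gives (I1) for the elements of $R$.

For (I2), consider first a level $i>k$. It keeps its elements, sets and tokens, and its deficits are unchanged by (2). A level $i\le k$ now has no new elements. Its sets were all just bought at level $i$, so their deficits are zero by Lemma 1(a).

For (I3), suppose first that $j\ge k$. Each element of $s\cap R$ contributes $w_j$ to $M_j(s)$ both before and after the rebuild, *whether it was new or old*. The other elements are untouched. So $M_j(s)$ is unchanged.

Now suppose that $j<k$ and that $s$ is nonempty. Let $i$ be the least level of an element of $s$ after the rebuild.

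- If $i<k$, then that element is in $R$. Lemma 1(b) gives $M_j(s)\le\sum_{e\in s}y_e=L_i(s)<\beta c_s$.
- If $i\ge k$, then $M_j(s)$ counts only old elements, and each of them contributes its full weight to $M_k(s)$. So $M_j(s)\le M_k(s)\le\beta c_s$, by the case $j=k$. ∎

**Lemma 4.** *When the loop following an update ends, $T$ is a cover and $c(T)\le(1+\epsilon)f\cdot\mathrm{OPT}$.*

*Proof.* By (I1), $T$ is a cover. By (I3) with $j=0$, the old elements of any set $s$ have total weight at most $\beta c_s$. Summing over the sets of an optimal cover gives $Y\le\beta\,\mathrm{OPT}$.

Each $s\in T$ satisfies $c_s\le\sum_{e\in s}y_e+d(s)$, and each element lies in at most $f$ sets. Using (I2) and then the exit condition of the loop, we get

$$c(T)\ \le\ fY+f\sum_{e\text{ new}}y_e+\sum_{s\in T}d(s)\ \le\ fY+X\ \le\ \beta fY+\frac\delta C\ \le\ \beta^2f\,\mathrm{OPT}+\frac\delta C .$$

If the universe is empty, this gives $c(T)<1/C$, so $T$ is empty. Otherwise $\mathrm{OPT}\ge1/C$, and the claim follows from $\beta^2+\delta\le1+4\delta=1+\epsilon$. ∎

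## 4. Running time

### Counting tokens

Fix a sequence of $t$ updates. They create at most $ft$ tokens. Consider a call Rebuild$(k)$ that discards $b=b_{\le k}\ge1$ tokens.

- By (3), it handles at most $b/(\delta f)$ old elements.
- By (I2), level $i$ has at most $b_i/f$ new elements. So it handles at most $b/f$ new elements.
- By (3) again, $k\le K+b/\delta^2$.

Let $P$ be the sum of $|R|$ over all calls to Settle, including those made by insertions. Each token is discarded at most once, so

$$P\le t\,(2+1/\delta),\qquad\sum_{\text{rebuilds}}(k+1)\le ft\,(K+1+1/\delta^2).\tag{4}$$

Every purchase settles at least one loose element. So there are at most $P$ additions to $T$, and at most $P$ removals. This proves the bound of $O(t/\epsilon)$ changes to the cover.

### Implementation

We maintain $X$ and $Y$. For each level $i$ we maintain $a_i$, $b_i$, and doubly linked lists of the elements and the sets of $T$ on that level. A rebuild finds $k$ and $R$ by scanning upward from level 0, in time $O(k+1+|R|)$. The removal of a set from $T$ is charged to its purchase.

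It remains to implement Settle. For a set $s$ that contains a loose element, let its *height* $h(s)$ be the largest $i$ such that $s$ is $i$-tight. By (1), $s$ is $i$-tight exactly when $i\le h(s)$. We query heights only for sets that contain a loose element.

An insertion queries the at most $f$ sets containing $e$, and buys one of greatest height.

A rebuild first scans $R$. For each set $s$ meeting $R$ it builds the list $s\cap R$ and a count of the loose elements of $s$, and it keeps this count up to date. It puts $s$ in bucket number $\min(h(s),k)$. It then empties the buckets in the order $i=k,\dots,0$. A set $s$ taken from bucket $i$ is treated as follows.

- If $s$ has no loose element, skip it.
- Otherwise query $h(s)$. If $h(s)\ge i$, buy $s$ at level $i$. If $h(s)<i$, move $s$ to bucket $h(s)$.

Heights only decrease during this process. So a set with a loose element always lies in a bucket numbered at least $\min(h(s),k)$. Hence each purchase is made at the largest possible level, as Settle requires.

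A set changes bucket only if one of its elements has stopped being loose since its previous query. So $s$ is queried at most $|s\cap R|+2$ times. The rebuild therefore makes $O(f|R|)$ queries and spends $O(k+1+f|R|)$ other time. Over the whole update sequence there are $O(fP)$ queries.

**Lemma 5.** *All height queries can be answered in total time $O(fP/\delta+ftK)$.*

*Proof.* Each set $s$ stores the number of its elements on each level. It also stores a pointer $p$ to a level, initially 0, the number $u$ of its elements of level at most $p$, and the total weight $z$ of its other elements. Then

$$L_p(s)=z+uw_p,\qquad L_{p+1}(s)=z+uw_{p+1}.$$

These data can be updated in constant time when $p$ changes by one, or when an element of $s$ is inserted, deleted or moved. The changes to elements cost $O(fP)$ in total.

To answer a query, decrease $p$ while $L_p(s)<c_s$, and increase it while $L_{p+1}(s)\ge c_s$. The pointer stops at $h(s)$ and stays there until the next query. It starts at 0, so overall it makes no more downward steps than upward steps. It suffices to count the upward steps.

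Consider a query to $s$ with answer $h'$. Let $r$ be the number of times that an element of $s$ was made loose, by an insertion or a rebuild, since the previous query to $s$ (or since the start). Each such event increases $L_{h'}(s)$ by at most $w_{h'}$, and nothing else increases it. We use Bernoulli's inequality, $\beta^x\ge1+\delta x$ for integers $x\ge0$.

If this is the first query to $s$, then $w_K\le c_s\le L_{h'}(s)\le rw_{h'}$. So $\beta^{h'-K}\le r$, and $h'\le K+r/\delta$.

Otherwise, let $h$ be the previous answer, and suppose that $h'>h$. At the previous query we had $L_{h+1}(s)<c_s$. At that time $s$ contained a loose element, which contributed $w_{h+1}$ to $L_{h+1}(s)$ and $w_{h'}$ to $L_{h'}(s)$. No element contributes more to $L_{h'}(s)$ than to $L_{h+1}(s)$. So at that time

$$L_{h'}(s)<c_s-w_{h+1}+w_{h'} .$$

Since then $L_{h'}(s)$ has grown by at most $rw_{h'}$, and it is now at least $c_s$. Hence $w_{h+1}<(r+1)w_{h'}$, that is, $\beta^{h'-h-1}<r+1$. This gives $h'-h\le1+r/\delta$.

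There are $O(fP)$ queries, their values of $r$ sum to at most $fP$, and at most $ft$ sets are ever queried. So there are $O(fP/\delta+ftK)$ upward steps. ∎

### Initialization

Since $L_i(s)\le nw_i$, no element, set or token has level above $\log_\beta(Cn)$. The counters of Lemma 5 thus form a table with $O(m(1+\log_\beta(Cn)))$ entries, as in [10].

The table need not be cleared in advance, by the standard method of [2, Exercise 2.12]. Keep a stack of the addresses written so far, and store with each written entry its position in the stack. An entry is read as zero unless its stored position lies in the stack and holds its address.

The powers $w_i$ and the per-level lists are created when a pointer or a scan first needs them. The number $K$ is computed in $O(K+1)$ time during the first update. So initialization takes $O(m)$ time.

### Proof of the theorem

Lemma 4 gives the approximation ratio, and the number of changes to the cover was bounded after (4). By (4) and Lemma 5, the total time for $t$ updates is

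$$O\Big(ft+\frac{fP}\delta+ftK+\sum_{\text{rebuilds}}(k+1)\Big)=O\Big(ft\Big(\frac1{\delta^2}+K\Big)\Big)=O\Big(t\Big(\frac f{\epsilon^2}+\frac f\epsilon\log C\Big)\Big),$$

because $\delta=\epsilon/4$ and $K=O(1+\epsilon^{-1}\log C)$. ∎
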